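\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{u_{\mathrm{mild}}}

\begin{document}

\begin{center}
{\bf\Large Factor of i.i.d.\ solutions to linear equations\\[8pt]
on sofic graphs, without moment assumptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{{\em MSC 2020 Subject Classifications:} Primary 60G10; Secondary 60G60, 37A35, 05C50.

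{\em Key words and phrases.} Factor of i.i.d., eigenvector process, sofic graph, heavy tails, discrete Poisson equation, mild solution.}}

\begin{abstract}
We determine when a linear equation of finite range on a graph can be solved by a factor of i.i.d.\ labels, with no integrability required of the solution. If the graph is a local limit of finite graphs, the homogeneous equation has a nontrivial solution of this kind if and only if it has a nonzero square summable solution. In particular, every factor of i.i.d.\ eigenvector on a regular tree is constant, which was known under a finite variance assumption. On transitive graphs, for operators that are injective on $\ell^2$, we deduce necessary and sufficient conditions for solvability with an i.i.d.\ source, and we show that the solution is always a moving average. We make these conditions explicit for the Helmholtz equation on trees and the Poisson equation on Cayley graphs.
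\end{abstract}

\section{Introduction}

The subject of this paper is the linear equation
\begin{equation}\label{equation}
\sL u=Z
\end{equation}
on the vertices of an infinite graph. Here $\sL$ is an operator of finite range, such as the adjacency operator $A$ minus a constant, and $Z$ is either zero or an i.i.d.\ family. We compare two ways of solving \eqref{equation}. One can ask for a \emph{factor of i.i.d.}, that is, a random field computed from independent labels on the vertices by a measurable rule that is the same at every vertex (see \cite{lyons} for an introduction). One can also sum $Z$ against a square summable fundamental solution. This produces a moving average, which we call the \emph{mild solution}, as is done for stochastic partial differential equations. The first notion allows nonlinear rules and arbitrarily heavy tails.

The homogeneous problem has been studied mainly for the eigenvector equation $Au=\lambda u$. Its Gaussian solutions on the regular tree are used in \cite{cghv} to construct large independent sets, and they describe the almost eigenvectors of random regular graphs \cite{bs}. Harangi and Vir\'ag \cite{hv} showed that Gaussian eigenvectors are weak limits of factors of i.i.d., but need not be factors themselves. Backhausz and Vir\'ag \cite{bv} then proved that, on any transitive graph, the spectral measure of a centered factor with finite variance is absolutely continuous with respect to that of the graph. A factor of i.i.d.\ eigenvector \emph{with finite variance} is therefore constant, unless $\lambda$ is an eigenvalue of $A$ on $\ell^2$. The relation between singular spectrum and sofic entropy found by Hayes \cite{hayes} also concerns square integrable functions.

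Truncation does not remove the moment assumption, since a truncated solution no longer solves the equation. In neighbouring problems, heavy tails do change the answer. In the continuum, a theorem of Weiss \cite{weiss} provides a nonconstant harmonic function on the plane that is a factor of a Poisson process. On the tree, weak limits of factors solve the eigenvector equation even outside the spectrum (Proposition \ref{weaklimit}). The results without moments that we know of are for lattices. Stationary solutions on $\Z$ are characterized in \cite{bl}, solutions on $\Z^d$ that are assumed to be linear in the noise are treated in \cite{drapatz}, and the planar theorem of \cite{blms} implies that stationary harmonic functions on $\Z^2$ are constant.

This leaves the following questions, which we ask with no assumption on the tails of $u$.
\begin{itemize}
\item[(1)] When does $\sL u=0$ have a factor of i.i.d.\ solution that really depends on the labels?
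\item[(2)] If $Z$ is i.i.d., when does \eqref{equation} have a factor of i.i.d.\ solution, and must it be the mild solution?
\item[(3)] What are the answers for the eigenvector and Helmholtz equations on a regular tree, and for the Poisson equation on a Cayley graph?
\end{itemize}

We treat sofic graphs, that is, local limits of finite graphs. Our proofs use this assumption, and we do not know whether it can be removed. The finite variance theorem of \cite{bv} does not need it.

The two notions of solution are defined in Section \ref{notions}. Question (1) is answered in Section \ref{homogeneous} by Theorem \ref{kernel}. We derive it from Theorem \ref{uniform}, an inequality for a given factor that holds uniformly over all operators. In Section \ref{existence}, Theorem \ref{criterion} answers question (2) for operators that are injective on $\ell^2$. Section \ref{examples} is devoted to question (3), and its conclusions are Theorems \ref{eigen}, \ref{helmholtz} and \ref{poisson}.

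Several ideas in the proofs come from earlier work. Lemma \ref{spread} is a form of Kerr's theorem that factors of Bernoulli actions have positive sofic entropy \cite{kerr}. Lemma \ref{count} is the easy half of L\"uck's approximation theorem \cite{luck}. Dimensions of kernels were compared with sofic entropy, over finite fields, by Gaboriau and Seward \cite{gs}. The exchange of labels between two independent copies appears in Popa's deformation of Bernoulli actions \cite{popa} and in direct sum testing \cite{dg}. Finally, we pass from the convergence in probability of symmetric sums to the integrability of the fundamental solution, as Dalang and Humeau \cite{dh} do for SPDEs with L\'evy white noise.

\section{Notations and main definitions}\label{notations}

Fix an integer $D$ and a finite set of marks. A \emph{network} is a simple graph with degrees at most $D$, in which each directed edge carries a mark. Isomorphisms must preserve the marks, and an ordinary graph is a network with only one mark. We write $B_r(G,x)$ for the ball of radius $r$ rooted at $x$. It has at most $b_r:=(D+1)^r$ vertices, and for each $r$ there are finitely many such balls up to isomorphism.

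A random connected rooted network $(G,o)$ is \emph{sofic} if there are finite networks $H_n$ such that, for every $r$, the ball of radius $r$ around a uniform vertex of $H_n$ converges in law to $B_r(G,o)$. We fix such a sequence. Taking disjoint copies, we may assume that the number $N_n$ of vertices of $H_n$ tends to infinity. Examples include regular trees and the Cayley graphs of sofic groups, such as amenable or residually finite groups, with the edges marked by the generators.

A sofic network satisfies the mass transport principle \cite{al}:
\begin{equation}\label{mtp}
\E\sum_y f(G,o,y)=\E\sum_x f(G,x,o)
\end{equation}
for every nonnegative Borel function $f$ that is invariant under isomorphisms. Consequently, a property that holds almost surely at the root holds almost surely at all vertices \cite[Lemma 2.3]{al}. We call a network \emph{transitive} if it is deterministic, infinite and connected, and its automorphism group acts transitively on the vertices.

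A \emph{local operator} acts on functions with values in $\R^k$ by
\[
\sL u(x)=\sum_{y\in B_r(G,x)}a(x,y)\,u(y),
\]
where $r$ is fixed and the $k\times k$ matrix $a(x,y)$ depends only on the isomorphism class of the pair $(B_r(G,x),y)$. The same formula defines an operator on every network, and these operators are uniformly bounded on $\ell^2$. Let $e_1,\dots,e_k$ be the standard basis of $\R^k$. We define a measure $\nu_\sL$ on $[0,\infty)$ by
\[
\int\varphi\,d\nu_\sL=\E\sum_{i=1}^k\big\langle\varphi(\sL^*\sL)\,e_i\delta_o,\,e_i\delta_o\big\rangle .
\]
By the consequence of \eqref{mtp} just mentioned, $\nu_\sL(\{0\})=0$ if and only if $\sL$ is almost surely injective on $\ell^2(G;\R^k)$.

\begin{lem}\label{count}
Let $L_n$ be the operator $\sL$ on $H_n$, and let $m_n$ be the number of eigenvalues of $L_n^*L_n$ in $[0,1]$, counted with multiplicity. Then $\limsup_n m_n/N_n\le\nu_\sL([0,1])$.
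\end{lem}

\begin{proof}
For each integer $p\ge0$, the quantity $N_n^{-1}\operatorname{Tr}(L_n^*L_n)^p$ is the average over the vertices of a function of a ball of fixed radius. It therefore converges to $\int t^p\,d\nu_\sL(t)$. The spectra are uniformly bounded, so the eigenvalue counting measures, divided by $N_n$, converge weakly to $\nu_\sL$. The claim follows because $[0,1]$ is closed.
\end{proof}

We will also use McDiarmid's inequality \cite{mcdiarmid}. Suppose that a function of $N$ independent variables changes by at most $\kappa$ when one variable is changed. Then it deviates from its mean by at least $t$, in a given direction, with probability at most $\exp(-2t^2/(N\kappa^2))$.

\section{Notions of solution to a linear equation}\label{notions}

\subsection{Factor solution}

Given $G$, let $\omega=(\omega_x)$ and $\omega'=(\omega'_x)$ be two independent families of independent uniform labels in $[0,1]$.

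\begin{df}
A \emph{factor} is a random field $u(x)=F(G,x,\omega)$ with values in $\R^k$, where $F$ is a Borel function on the isomorphism classes of rooted labelled networks. We write $u[\omega]$ when the labels need to be displayed, and we set $u'=u[\omega']$. The factor is \emph{trivial} if $u(o)=u'(o)$ almost surely. It is \emph{local} if $F$ depends only on the labelled ball of some fixed radius. A \emph{factor solution} is a factor that satisfies \eqref{equation} almost surely.
\end{df}

On a transitive network, a factor is trivial exactly when it is almost surely equal to a deterministic constant. Finitely many independent labels at each vertex can be generated from a single uniform label, so a field computed from several labellings is again a factor. A local factor can be evaluated on the networks $H_n$, which we also equip with independent uniform labels.

\begin{lem}\label{local}
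Let $(G,o)$ be sofic.
\begin{itemize}
\item[(a)] For every factor $u$, there are local factors $u_j$ such that, almost surely, $u_j(x)\to u(x)$ for all $x$.
\item[(b)] If $w$ is a local factor with values in $[0,1]$, then its average over the vertices of $H_n$ converges to $\E w(o)$, in probability and in mean.
\end{itemize}
\end{lem}

\begin{proof}
(a) The $\sigma$-fields $\mathcal F_j$ generated by the labelled balls of radius $j$ around $o$ increase to the Borel $\sigma$-field. Define $u_j(o)=\tan\E(\arctan u(o)\mid\mathcal F_j)$, coordinate by coordinate, and extend this rule by $0$ wherever it is not defined. Martingale convergence gives $u_j(o)\to u(o)$ almost surely, and \eqref{mtp} extends this to all vertices.

(b) Let $r$ be the radius of $w$. The expectation of $w(x)$ over the labels depends only on the isomorphism class of the ball of radius $r$ around $x$. There are finitely many classes, so the mean of the average converges to $\E w(o)$. Changing one label changes the average by at most $b_r/N_n$, and McDiarmid's inequality completes the proof.
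\end{proof}

\subsection{Mild solution}\label{mildsection}

In this subsection, $G$ is transitive and sofic, $k=1$, and $\sL$ is injective on $\ell^2$. The source is $Z_x=\zeta(\omega_x)$ for a Borel function $\zeta:[0,1]\to\R$. A factor solution may thus use more randomness than is contained in the source. Inside expectations, we write $Z$ for $Z_o$. Our first hypothesis is the existence of a square summable fundamental solution.
\begin{itemize}
\item[\textbf{(H1)}] $\delta_o$ belongs to $\sL(\ell^2)$.
\end{itemize}
Under \textbf{(H1)}, for each $y$ there is a unique $\rho(\cdot,y)\in\ell^2$ with $\sL\rho(\cdot,y)=\delta_y$. By uniqueness, the kernel $\rho$ is invariant under automorphisms. By \eqref{mtp},
\begin{equation}\label{rows}
\sum_y\rho(o,y)^2=\sum_x\rho(x,o)^2<\infty .
\end{equation}
The second hypothesis is an integrability condition on the source.
\begin{itemize}
\item[\textbf{(H2)}] $I(Z):=\sum_y\E\big[(\rho(o,y)Z)^2\wedge1\big]<\infty$.
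\end{itemize}
Set $\tau(t)=\max(-1,\min(t,1))$, and let $s=\sum_y a(o,y)$, so that $\sL 1=s$.

\begin{df}
Under \textbf{(H1)} and \textbf{(H2)}, the \emph{mild solution} is
\begin{equation}\label{mild}
\um(x)=\sum_y\Big(\rho(x,y)Z_y-\E\,\tau\big(\rho(x,y)Z\big)\Big).
\end{equation}
\end{df}

Because of the centering terms, $\um$ solves \eqref{equation} only up to a constant, which we now identify.

\begin{prop}\label{mildprop}
Assume \textbf{(H1)} and \textbf{(H2)}. The series \eqref{mild} converges almost surely and defines a factor, and there is $m\in\R$ such that $\sL\um=Z-m$. If $s=0$, then
\begin{equation}\label{center}
m=\lim_{K\to\infty}\E\big[Z\,\mathbf 1_{|Z|\le K}\big].
\end{equation}
\end{prop}

\begin{proof}
Write the general term of \eqref{mild} as
\[
\big[\tau(\rho(x,y)Z_y)-\E\,\tau(\rho(x,y)Z)\big]+\big[\rho(x,y)Z_y-\tau(\rho(x,y)Z_y)\big].
\]
The first brackets are independent and centered, and their variances add up to at most $I(Z)$. The expected number of nonzero second brackets is at most $I(Z)$. Hence the series converges almost surely along any increasing sequence of finite sets that exhausts $G$, and the limit is almost surely the same for any two such sequences. Summing over balls centered at $x$ shows that $\um$ is a factor. The same decomposition gives
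\begin{equation}\label{tail}
\PR(|\um(x)|>t)\le(1+t^{-2})\,I(Z),\qquad t>0 .
\end{equation}

Restrict the sum \eqref{mild} to a finite set containing $o$, the same for all $x$, and apply $\sL$ at $o$. The result is $Z_o$ minus a deterministic number. In the limit, $\sL\um(o)=Z_o-m$ for some $m$, and the same identity holds at every vertex by transitivity.

Now let $s=0$, and put $Z^K_y=Z_y\mathbf 1_{|Z_y|\le K}$. By \eqref{rows}, the series
\[
v_K(x)=\sum_y\rho(x,y)(Z^K_y-\E Z^K)
\]
converges in $L^2$, and $\sL v_K=Z^K-\E Z^K$. Let $w_K$ be the mild solution for the source $Z-Z^K$. The partial sums of $\um-v_K-w_K$ are deterministic, so this field is a constant, and $\sL$ annihilates it. Therefore
\[
Z_o-m=Z_o^K-\E Z^K+\sL w_K(o).
\]
By dominated convergence, $I(Z-Z^K)\to0$ as $K\to\infty$. By \eqref{tail}, $\sL w_K(o)\to0$ in probability, and \eqref{center} follows.
\end{proof}

\section{When does the homogeneous equation have a nontrivial factor solution?}\label{homogeneous}

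We will transfer a factor solution to the finite networks $H_n$ and bound its randomness in two ways. A nontrivial factor cannot be approximated by subexponentially many deterministic vectors. On the other hand, the approximate solutions of a nearly injective system can be approximated in this way, however large they may be on a small set.

\subsection{Two estimates on finite networks}

Let $V$ be a set with $N$ elements. On $(\R^k)^V$ we use the Euclidean norm $\|\cdot\|$ and the metric
\[
d_V(f,g)=\frac1N\sum_{v\in V}\big(|f(v)-g(v)|\wedge1\big)\le\frac{\|f-g\|}{\sqrt N}.
\]

\begin{lem}\label{spread}
Let $U$ be a local factor of radius $r$, evaluated on a finite network with vertex set $V$, and let $U'$ be an independent copy. If $\E\,d_V(U,U')\ge6\eps$, then for every deterministic $g\in(\R^k)^V$,
\[
\PR\big(d_V(U,g)\le2\eps\big)\le\exp(-2\eps^2N/b_r^2).
\]
\end{lem}

\begin{proof}
By the triangle inequality, $\E\,d_V(U,g)\ge3\eps$. Changing one label changes $d_V(U,g)$ by at most $b_r/N$, so McDiarmid's inequality applies.
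\end{proof}

The order of the quantifiers in the next lemma matters: $\eta$ does not depend on $M$, and $\delta$ does not depend on $L$.

\begin{lem}\label{cover}
Let $k\ge1$, $c>0$ and $\eps\in(0,1)$. There is $\eta>0$ such that, for every $M\ge1$, there is $\delta>0$ with the following property. Let $L$ be a linear map on $(\R^k)^V$ such that $L^*L$ has at most $\delta N$ eigenvalues in $[0,1]$. Then the set
\[
\mathcal E=\big\{f:\ \#\{v:|f(v)|>M\}\le\eta N,\quad\#\{v:|Lf(v)|>\delta\}\le\delta N\big\}
\]
is covered by at most $e^{cN}$ closed balls of radius $\eps$ for $d_V$.
\end{lem}

\begin{proof}
Let $h(t)=-t\log t-(1-t)\log(1-t)$. For $0<t\le1/2$, the set $V$ has at most $e^{h(t)N}$ subsets of size at most $tN$. Choose $\eta\in(0,\eps/2]$ with $h(\eta)\le c/2$. Given $M$, choose $\delta\in(0,\eps/4]$ with
\begin{equation}\label{delta}
h(\delta)+(k+1)\,\delta\log(1+8M/\eps)\le c/2 .
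\end{equation}

Fix $S,T\subset V$ with $|S|\le\eta N$ and $|T|\le\delta N$. Let $\mathcal E_{S,T}$ be the set of $f$ such that $|f|\le M$ outside $S$ and $|Lf|\le\delta$ outside $T$. These sets cover $\mathcal E$.

Define $L_Tf=\mathbf 1_{V\setminus T}\,Lf$, and let $W$ be the span of the eigenvectors of $L_T^*L_T$ with eigenvalue in $[0,1]$. The elements $f$ of $W$ for which $Lf$ vanishes on $T$ form a subspace of codimension at most $k|T|$ in $W$. On this subspace, $\|Lf\|=\|L_Tf\|\le\|f\|$, so its dimension is at most $\delta N$ by the min-max principle. Therefore
\[
\dim W\le(k+1)\delta N .
\]
The remaining eigenvalues of $L_T^*L_T$ exceed $1$. Hence every $f\in\mathcal E_{S,T}$ satisfies
\[
\operatorname{dist}(f,W)\le\|L_Tf\|\le\delta\sqrt N .
\]

We have no bound on $f$ in $S$, so we now discard those coordinates. Let $\pi f=\mathbf 1_{V\setminus S}\,f$. Then $\|\pi f\|\le M\sqrt N$ and $\operatorname{dist}(\pi f,\pi W)\le\delta\sqrt N$. The orthogonal projection of $\pi f$ onto $\pi W$ lies in the ball of radius $M\sqrt N$ of $\pi W$. By the usual volume argument, this ball has a net of mesh $\eps\sqrt N/4$ with at most $(1+8M/\eps)^{(k+1)\delta N}$ points. Some point $g$ of the net satisfies $\|\pi f-g\|\le(\delta+\eps/4)\sqrt N$, and so
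\[
d_V(f,g)\le\eta+\delta+\eps/4\le\eps .
\]
There are at most $e^{(h(\eta)+h(\delta))N}$ pairs $(S,T)$. By \eqref{delta}, the total number of points $g$ is at most $e^{cN}$.
\end{proof}

\subsection{An inequality that is uniform in the operator}

\begin{theo}\label{uniform}
Let $(G,o)$ be sofic, and let $u$ be a nontrivial factor with values in $\R^k$. There is $\gamma>0$ such that every local operator $\sL$, of any range, satisfies
\[
\nu_\sL([0,1])>\gamma\qquad\text{or}\qquad\PR\big(|\sL u(o)|>\gamma\big)>\gamma .
\]
\end{theo}

\begin{proof}
We first choose the constants, using only $u$. Define $\eps\in(0,1)$ by
\[
8\eps=\E\big(|u(o)-u'(o)|\wedge1\big).
\]
By Lemma \ref{local}(a), there is a local factor $w$, of some radius $r$, with
\begin{equation}\label{first}
\E\big(|u(o)-w(o)|\wedge1\big)\le\eps/2 .
\end{equation}
Then $\E(|w(o)-w'(o)|\wedge1)\ge7\eps$. Put $c=\eps^2/b_r^2$, and let $\eta$ be given by Lemma \ref{cover}. Choose $M\ge1$ with $\PR(|u(o)|>M-1)<\eta$. Let $\delta$ be given by Lemma \ref{cover}, and set $\gamma=\delta/2$.

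Suppose that some local operator $\sL$ satisfies both $\nu_\sL([0,1])\le\gamma$ and $\PR(|\sL u(o)|>\gamma)\le\gamma$. Let $u_j$ be as in Lemma \ref{local}(a). Since $\sL$ has finite range, $\sL u_j(o)\to\sL u(o)$ almost surely. Using \eqref{first} as well, we can fix $j$ so large that
\begin{equation}\label{three}
\begin{gathered}
\PR(|u_j(o)|>M)<\eta,\qquad\PR(|\sL u_j(o)|>\delta)<\delta,\\
\E\big(|u_j(o)-w(o)|\wedge1\big)<\eps .
\end{gathered}
\end{equation}

Evaluate $u_j$ and $w$ on $H_n$, with the same labels, and call the resulting vectors $U_n$ and $W_n$. Let $V_n$ be the vertex set of $H_n$. By Lemma \ref{count}, for large $n$ the operator $L_n$ satisfies the assumption of Lemma \ref{cover}. We obtain a set $\mathcal E_n$ and a deterministic set $\mathcal G_n$ of at most $e^{cN_n}$ centers of balls that cover it.

Each quantity in \eqref{three} is the expectation of a local factor with values in $[0,1]$. By Lemma \ref{local}(b), with probability tending to one, we have $U_n\in\mathcal E_n$ and $d_{V_n}(U_n,W_n)\le\eps$. Consequently,
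\begin{equation}\label{near}
\PR\big(d_{V_n}(W_n,g)\le2\eps\text{ for some }g\in\mathcal G_n\big)\longrightarrow1 .
\end{equation}
Lemma \ref{local}(b) also shows that $\E\,d_{V_n}(W_n,W_n')\ge6\eps$ for large $n$. By Lemma \ref{spread}, the probability in \eqref{near} is then at most $e^{cN_n}e^{-2cN_n}$, which tends to zero. This is a contradiction.
\end{proof}

\subsection{The homogeneous equation}

\begin{theo}\label{kernel}
Let $(G,o)$ be sofic and let $\sL$ be a local operator. The equation $\sL u=0$ has a nontrivial factor solution if and only if, with positive probability, it has a nonzero solution in $\ell^2(G;\R^k)$.
\end{theo}

\begin{proof}
Let $u$ be a nontrivial factor solution, and let $\gamma$ be as in Theorem \ref{uniform}. For every $t>0$ we have $t\sL u=0$, so that
\[
\nu_\sL([0,t^{-2}])=\nu_{t\sL}([0,1])>\gamma .
\]
Letting $t\to\infty$ gives $\nu_\sL(\{0\})\ge\gamma$. Thus $\sL$ has a nonzero kernel in $\ell^2$ with positive probability.

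Conversely, suppose that $\nu_\sL(\{0\})>0$, and let $\Pi$ be the orthogonal projection onto the kernel of $\sL$ in $\ell^2$. Its entries $\Pi(x,y)$ are limits of entries of polynomials in $\sL^*\sL$, so they are Borel and invariant under isomorphisms. Generate independent standard Gaussian vectors $\xi_y\in\R^k$ from the labels, and set $u(x)=\sum_y\Pi(x,y)\xi_y$, summing over balls centered at $x$. Given $G$, this series converges almost surely and in $L^2$. We have $\sL u=0$ because $\sL\Pi=0$, and
\[
\E|u(o)-u'(o)|^2=2\nu_\sL(\{0\})>0 .\qedhere
\]
\end{proof}

Let $\sigma$ be the expected spectral measure of the adjacency operator $A$ at the root. The second part of the following corollary expresses, without any moment, the fact that a factor cannot have singular spectrum.

\begin{cor}\label{spectrum}
Let $(G,o)$ be sofic.
\begin{itemize}
\item[(a)] For $\lambda\in\R$, the equation $Au=\lambda u$ has a nontrivial factor solution if and only if $\sigma(\{\lambda\})>0$.
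\item[(b)] Let $p_j$ be real polynomials with $\sigma(\{|p_j|\le1\})\to0$. If $u$ is a real-valued factor and $p_j(A)u(o)\to0$ in probability, then $u$ is trivial.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is Theorem \ref{kernel} for $\sL=A-\lambda$. Part (b) follows from Theorem \ref{uniform}, since $\nu_{p_j(A)}([0,1])=\sigma(\{|p_j|\le1\})$.
\end{proof}

\begin{rem}
Theorem \ref{kernel} also holds when the coefficients of $\sL$ are rectangular matrices. Indeed, $\sL^*\sL$ is then a local operator with square coefficients. It has the same kernel as $\sL$ in $\ell^2$, and it annihilates every solution of $\sL u=0$.
\end{rem}

\section{Necessary and sufficient conditions for the existence of a factor solution}\label{existence}

We return to the setting of Section \ref{mildsection}, and we add a centering hypothesis.
\begin{itemize}
\item[\textbf{(H3)}] Either $s\ne0$, or $\E[Z\,\mathbf 1_{|Z|\le K}]\to0$ as $K\to\infty$.
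\end{itemize}

\begin{theo}\label{criterion}
Let $G$ be transitive and sofic, and let $\sL$ be a scalar local operator that is injective on $\ell^2$. Let $Z_x=\zeta(\omega_x)$, and suppose that $Z_o$ is not almost surely constant. Then \eqref{equation} has a factor solution if and only if \textbf{(H1)}, \textbf{(H2)} and \textbf{(H3)} hold. In that case, the factor solutions are exactly the fields $\um+c$, where $c\in\R$ satisfies $sc=m$.
\end{theo}

\begin{proof}
Under the three hypotheses, Proposition \ref{mildprop} shows that there is $c$ with $sc=m$, and that $\um+c$ is a factor solution for every such $c$. For the converse, let $u$ be a factor solution.

\medskip\noindent
\emph{Step 1: exchanging labels.} Let $(\beta_x)$ be independent fair bits, independent of $\omega$ and $\omega'$. Set
\[
(\omega^1_x,\omega^2_x)=
\begin{cases}
(\omega_x,\omega'_x)&\text{if }\beta_x=0,\\
(\omega'_x,\omega_x)&\text{if }\beta_x=1,
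\end{cases}
\]
and define
\[
v=u[\omega]+u[\omega']-u[\omega^1]-u[\omega^2].
\]
The pair $(\omega^1,\omega^2)$ has the same law as $(\omega,\omega')$ and is independent of $\beta$. The four sources cancel at each vertex, so $\sL v=0$. Since $v$ is a factor of the labels $(\omega_x,\omega_x',\beta_x)$, Theorem \ref{kernel} shows that $v$ is a deterministic constant. The map $(\omega,\omega',\beta)\mapsto(\omega^1,\omega^2,\beta)$ is an involution that preserves the law and changes $v$ into $-v$. Hence $v=0$ almost surely.

Fix a vertex $y$. Flipping $\beta_y$ preserves the law and leaves $u[\omega]+u[\omega']$ unchanged. Since $v=0$, it also leaves $u[\omega^1]+u[\omega^2]$ almost surely unchanged. Its effect on $(\omega^1,\omega^2)$ is to exchange the two labels at $y$. Let $(\tilde\omega,\tilde\omega')$ be obtained from $(\omega,\omega')$ by exchanging the labels at $y$. We have shown that, for every $x$,
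\[
u[\omega](x)-u[\tilde\omega](x)=u[\tilde\omega'](x)-u[\omega'](x)\qquad\text{a.s.}
\]
Given $(\omega_y,\omega'_y)$, the two sides are independent, because the left side uses the other labels of $\omega$ and the right side uses those of $\omega'$. As they are equal, they are conditionally constant. So there is a Borel function $\phi_{x,y}$ on $[0,1]^2$ such that
\begin{equation}\label{increment}
u[\omega](x)-u[\tilde\omega](x)=\phi_{x,y}(\omega_y,\omega'_y)\qquad\text{a.s.}
\end{equation}
This identity determines $\phi_{x,y}$ almost everywhere. It follows that, up to null sets, $\phi_{x,y}$ is antisymmetric in its two arguments, and $\phi_{gx,gy}=\phi_{x,y}$ for every automorphism $g$.

\medskip\noindent
\emph{Step 2: summing the increments.} Enumerate the vertices as $y_1,y_2,\dots$, and let $\omega^{(n)}$ agree with $\omega'$ on $\{y_1,\dots,y_n\}$ and with $\omega$ elsewhere. Each $\omega^{(n)}$ has the law of $\omega$. Applying \eqref{increment} successively, we get
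\[
u[\omega](x)-u[\omega^{(n)}](x)=\sum_{i=1}^n\phi_{x,y_i}(\omega_{y_i},\omega'_{y_i})\qquad\text{a.s.}
\]
For a local factor $u_j$, we have $u_j[\omega^{(n)}](x)=u_j[\omega'](x)$ when $n$ is large. Lemma \ref{local}(a) therefore implies that $u[\omega^{(n)}](x)\to u[\omega'](x)$ in probability. Thus
\begin{equation}\label{series}
u(x)-u'(x)=\sum_{i\ge1}\phi_{x,y_i}(\omega_{y_i},\omega'_{y_i}),
\end{equation}
with convergence in probability. The terms are independent and symmetric. A series of independent symmetric variables $X_i$ converges in probability only if $\sum_i\E(X_i^2\wedge1)<\infty$ \cite[Theorem 4.17]{kallenberg}. Together with \eqref{mtp}, this gives
\begin{equation}\label{summable}
\sum_x\E\big[\phi_{x,o}(\omega_o,\omega_o')^2\wedge1\big]=\sum_y\E\big[\phi_{o,y}(\omega_y,\omega_y')^2\wedge1\big]<\infty .
\end{equation}

\medskip\noindent
\emph{Step 3: identifying the kernel.} By \eqref{summable}, for almost all $(t,t')\in[0,1]^2$, the function $x\mapsto\phi_{x,o}(t,t')$ belongs to $\ell^2$. Applying $\sL$ to \eqref{increment} with $y=o$, we find that for almost all $(t,t')$,
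\[
\sL\phi_{\cdot,o}(t,t')=\big(\zeta(t)-\zeta(t')\big)\,\delta_o .
\]
The coefficient on the right is nonzero on a set of positive measure, so \textbf{(H1)} holds. By injectivity and transitivity,
\begin{equation}\label{linear}
\phi_{x,y}(t,t')=\rho(x,y)\big(\zeta(t)-\zeta(t')\big)\qquad\text{a.e.}
\end{equation}
By \eqref{summable}, \eqref{linear} and Fubini's theorem, there is $z\in\R$ such that $I(Z-z)<\infty$. The inequality $(a+b)^2\wedge1\le2(a^2\wedge1)+2b^2$ and \eqref{rows} now give \textbf{(H2)}.

Finally, \eqref{series} and \eqref{linear} show that $u-u'=\um-\um'$. So $u-\um$ is a trivial factor, that is, a constant $c$. Applying $\sL$ gives $sc=m$. If $s=0$, then $m=0$, which is \textbf{(H3)} by \eqref{center}.
\end{proof}

\section{Examples}\label{examples}

In the first two examples, $G$ is the tree of degree $q+1$, with $q\ge2$, and $d(x,y)$ is the graph distance. The spectral measure of $A$ is the Kesten--McKay law \cite{mckay},
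\begin{equation}\label{km}
\sigma(dt)=\frac{(q+1)\sqrt{4q-t^2}}{2\pi\big((q+1)^2-t^2\big)}\,\mathbf 1_{|t|\le2\sqrt q}\,dt .
\end{equation}
For $|\lambda|>2\sqrt q$, we define $\theta=\theta(\lambda)$ and $\alpha=\alpha(\lambda)\in(0,2)$ by
\begin{equation}\label{theta}
q\theta^2-\lambda\theta+1=0,\qquad|\theta|<q^{-1/2},\qquad q|\theta|^\alpha=1 .
\end{equation}
A direct computation shows that
\begin{equation}\label{green}
(A-\lambda)\,\theta^{d(\cdot,y)}=(\theta-\theta^{-1})\,\delta_y .
\end{equation}

\subsection{The eigenvector equation on the regular tree}

The measure \eqref{km} has no atoms, so Corollary \ref{spectrum}(a) gives the following result.

\begin{theo}\label{eigen}
On the tree of degree $q+1$, every harmonic factor of i.i.d.\ is a deterministic constant. For real $\lambda\ne q+1$, the only factor solution of $Au=\lambda u$ is zero.
\end{theo}

For $|\lambda|\le2\sqrt q$, there are nonconstant Gaussian solutions that are weak limits of factors \cite{cghv,hv}. Heavy tails produce such limits for all the other values of $\lambda$.

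\begin{prop}\label{weaklimit}
Let $|\lambda|>2\sqrt q$. There is an invariant random field $u$ with symmetric $\alpha(\lambda)$-stable marginals that is a weak limit of local factors, solves $Au=\lambda u$, and is almost surely a nonconstant function.
\end{prop}

\begin{proof}
Let $(\xi_y)$ be independent, with $\E e^{it\xi_y}=e^{-|t|^\alpha}$. A finite sum $X=\sum_y c_y\xi_y$ has characteristic function $e^{-[X]\,|t|^\alpha}$, where $[X]=\sum_y|c_y|^\alpha$. Set
\[
u_R(x)=R^{-1/\alpha}\sum_{y:\,d(x,y)\le R}\theta^{d(x,y)}\xi_y .
\]
The sphere of radius $r\ge1$ has $(q+1)q^{r-1}$ vertices. By \eqref{theta}, $[u_R(o)]\to(q+1)/q$, so the laws of the fields $u_R$ are tight.

By \eqref{green}, the coefficient of $\xi_y$ in $(A-\lambda)u_R(o)$ vanishes unless $d(o,y)\in\{0,R,R+1\}$. In these cases it is $O(R^{-1/\alpha}|\theta|^{d(o,y)})$. Hence $[(A-\lambda)u_R(o)]=O(1/R)$.

Let $x$ be a neighbour of $o$. For $0\le r<R$, there are $q^r$ vertices $y$ with $d(o,y)=r$ and $d(x,y)=r+1$. Each has coefficient $R^{-1/\alpha}\theta^r(1-\theta)$ in $u_R(o)-u_R(x)$. Therefore $[u_R(o)-u_R(x)]\ge|1-\theta|^\alpha$. Any subsequential weak limit of $u_R$ has the required properties.
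\end{proof}

\begin{rem}
By Theorem \ref{eigen}, none of these fields is a factor of i.i.d. The proposition also shows that Theorem \ref{eigen} cannot be deduced from a property of factors that is preserved under weak limits.
\end{rem}

\subsection{The Helmholtz equation on the regular tree}

\begin{theo}\label{helmholtz}
Let $\lambda\in\R$, and let $Z$ be a nonconstant i.i.d.\ source on the tree of degree $q+1$. The equation $(A-\lambda)u=Z$ has a factor solution if and only if
\[
|\lambda|>2\sqrt q,\qquad\E|Z|^{\alpha(\lambda)}<\infty,
\]
and, in the case $\lambda=q+1$, also $\E Z=0$. The solution is unique, up to an additive constant when $\lambda=q+1$.
\end{theo}

\begin{proof}
The operator $A-\lambda$ is injective on $\ell^2$, so Theorem \ref{criterion} applies. By the spectral theorem, \textbf{(H1)} is equivalent to $\int(t-\lambda)^{-2}\sigma(dt)<\infty$. By \eqref{km}, this holds exactly when $|\lambda|>2\sqrt q$. In that case, \eqref{green} gives $\rho(x,y)=(\theta-\theta^{-1})^{-1}\theta^{d(x,y)}$.

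For $|z|\ge1$, split the following sum where $|\theta|^r|z|$ crosses $1$. Since $q>1$ and $q\theta^2<1$, both parts are geometric, and
\[
\sum_{r\ge0}q^r\big(\theta^{2r}z^2\wedge1\big)\asymp|z|^\alpha .
\]
The sum is bounded for $|z|\le1$. Thus \textbf{(H2)} is equivalent to $\E|Z|^\alpha<\infty$.

Finally, $s=q+1-\lambda$. If $\lambda=q+1$, then $\theta=1/q$ and $\alpha=1$, and \textbf{(H3)} becomes $\E Z=0$.
\end{proof}

\subsection{The Poisson equation on a Cayley graph}

Let $G$ be the Cayley graph of an infinite sofic group with respect to a finite symmetric generating set, with its edges marked by the generators. Let $P$ be the transition operator of the simple random walk, and let $p_n=P^n(o,o)$. We use the following consequence of theorems of Gromov and Varopoulos (see \cite{hsc,woess}). Either $|B_r(G,o)|\ge cr^5$ for some $c>0$ and all $r$, and then $p_n=O(n^{-5/2})$; or $|B_r(G,o)|\asymp r^\kappa$ for an integer $\kappa\le4$, and then $p_{2n}\asymp n^{-\kappa/2}$.

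\begin{theo}\label{poisson}
Let $Z$ be a nonconstant i.i.d.\ source on $G$, and consider the equation $(I-P)u=Z$.
\begin{itemize}
\item[(a)] If $G$ has polynomial growth of degree at most $4$, there is no factor solution, whatever the law of $Z$.
\item[(b)] Otherwise, if $\E Z^2<\infty$, there is a factor solution if and only if $\E Z=0$. It is then unique up to an additive constant, and it has finite variance.
\end{itemize}
\end{theo}

\begin{proof}
By the maximum principle, $I-P$ is injective on $\ell^2$. Let $\sigma_P$ be the spectral measure of $P$ at $o$. For $0<z<1$,
\[
\int(1-zt)^{-2}\,\sigma_P(dt)=\sum_{n\ge0}(n+1)z^np_n .
\]
Letting $z\uparrow1$, we see that \textbf{(H1)} is equivalent to $\sum_n(n+1)p_n<\infty$. By the dichotomy recalled above, this fails in case (a) and holds in case (b). Theorem \ref{criterion} then gives (a).

In case (b), \textbf{(H2)} follows from $\E Z^2<\infty$ and \eqref{rows}. Since $s=0$, hypothesis \textbf{(H3)} means that $\E Z=0$. The mild solution then differs by a constant from $\sum_y\rho(x,y)Z_y$, which converges in $L^2$. Theorem \ref{criterion} gives (b).
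\end{proof}

\end{document}
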